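\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openquestion}{Open Question}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\Elig}{\textsc{Interval Scheduling on Eligible Machines}}
\newcommand{\Unrel}{\textsc{Interval Scheduling on Unrelated Machines}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Best}{\mathrm{Best}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}

\title{Approximability of Interval Scheduling on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give new approximation algorithms for \Unrel. In this problem, each of $n$ weighted jobs is either rejected or finishes exactly at its deadline on one of $m$ machines, with a processing time that depends on the machine. The total weight of the accepted jobs is to be maximized. Hermelin, Itzhaki, Molter, and Shabtay showed that the problem is W[1]-hard with respect to $m$, and the best ratio known in polynomial time is $1-1/e$.

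We show that the parameterized hardness disappears if an arbitrarily small error is allowed: a $(1-\eps)$-approximation can be computed deterministically in time $(m/\eps)^{O(m/\eps)}\,n^{1+\gamma}$, for every fixed $\gamma>0$. For parallel machines with eligible machine sets, we obtain a randomized approximation scheme whose parameter is only the number of machine \emph{classes}. This applies to the maximum class scheduling problem of Kolen and Kroon, which is NP-hard for a fixed number of classes.

For an unrestricted number of unrelated machines, we break the $1-1/e$ barrier with a randomized polynomial-time $0.64$-approximation. Ratios above $19/20$ are NP-hard to achieve.
\end{abstract}

\section{Introduction}

In interval scheduling, the time at which a job would be processed is part of the input. It remains to decide which jobs to accept and on which machines to run them. Such problems arise in just-in-time production~\cite{SV05}, aircraft maintenance~\cite{KK91}, and bandwidth trading~\cite{BCFN07}. See~\cite{KLPS07} for a survey.

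In the simplest version there are $n$ jobs, each with a weight and a time interval, and $m$ identical machines. Jobs on the same machine must have disjoint intervals, and the weight of the accepted jobs is to be maximized. This is solvable in polynomial time~\cite{AS87}. The problem becomes hard when the machines differ. In \Elig, each job may use only a given subset of the machines. In \Unrel, each job has one deadline, at which it must finish, and its processing time depends on the machine.

Both problems are NP-hard~\cite{AS87,BDMW13}, and both can be solved in time $O(mn^{m+1})$~\cite{AS87,SV05}. Mnich and van Bevern~\cite[Open Problem~8]{MvB18} asked whether $m$ can be removed from the exponent. Hermelin, Itzhaki, Molter, and Shabtay~\cite{HIMS22} showed that this is unlikely: the problem is strongly W[1]-hard for the parameter $m$, already on eligible machines. They later obtained fixed-parameter tractability by adding the largest processing time to the parameter~\cite{HIMS24}.

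This leaves the question of how good a schedule one can compute when $n^m$ time is too much. To our knowledge, the best answer so far is the ratio $1-1/e\approx 0.632$, or $1-(1-1/m)^m$ for $m$ machines. It is obtained by rounding a linear program independently on each machine; see Bhatia, Chuzhoy, Freund, and Naor~\cite{BCFN07} for eligible machines and Fleischer, Goemans, Mirrokni, and Sviridenko~\cite{FGMS11} for a framework that covers unrelated machines. For throughput maximization with time windows, the analogous bound of~\cite{COR06} has been improved~\cite{ILM20,AGTW26}, but these improvements concern identical machines.

Our first result is that $m$ can be removed from the exponent at the price of an arbitrarily small loss. No assumption on the weights or processing times is needed.

\begin{theorem}\label{thm:epas}
For every $0<\eps\le 1/2$, a $(1-\eps)$-approximation for \Unrel\ can be computed deterministically in time $n\cdot\big((m/\eps)\log n\big)^{O(m/\eps)}$. For every fixed $\gamma>0$, this is at most $(m/\eps)^{O(m/\eps)}\,n^{1+\gamma}$.
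\end{theorem}

The hard instances of~\cite{HIMS22} have polynomially bounded integer weights. Hence a running time $f(m)\cdot(n/\eps)^{O(1)}$ would imply $\mathrm{FPT}=\mathrm{W[1]}$, and a superpolynomial dependence on $1/\eps$ is to be expected.

To prove Theorem~\ref{thm:epas}, we show that every instance can be thinned out until only polylogarithmically many intervals pass through any point in time. The key is a change of the time scale after which every interval is at least as long as it is heavy, while the whole horizon has length at most twice the optimum. On this scale we can use the shifting technique~\cite{HM85} and the idea of keeping a few representatives of interchangeable objects~\cite{Mon85}.

In applications, the machines are often many but fall into few \emph{classes}, such as engineers holding the same licenses. This case of \Elig\ is known as maximum class scheduling or operational fixed interval scheduling~\cite{KK91,KSV95}. It is NP-hard for a fixed number of classes~\cite{KK91}, and we are not aware of an earlier approximation scheme for it.

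\begin{theorem}\label{thm:classes}
There is a randomized algorithm for \Elig\ with $\kappa$ machine classes that returns a schedule of expected weight at least $(1-\eps)\OPT$ in time $f(\kappa,\eps)\cdot(n+m)^{O(1)}$, for a computable function $f$.
\end{theorem}

Classes with many machines are handled by randomized rounding, in the spirit of the result of Im, Li, and Moseley~\cite{ILM20} for many identical machines. The remaining classes are handled by the method behind Theorem~\ref{thm:epas}. We also give an approximation scheme with parameter $m$ for the \emph{rejected} weight on eligible machines (Proposition~\ref{prop:rej}), which is the form in which the objective is written in~\cite{MvB18}.

Our last main result needs no parameter at all.

\begin{theorem}\label{thm:poly}
There is a randomized polynomial-time algorithm for \Unrel\ that returns a schedule of expected weight at least $0.64\cdot\OPT$.
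\end{theorem}

Theorems~\ref{thm:epas} and~\ref{thm:poly} hold even if weights depend on the machine and jobs have eligible machine sets. A short reduction shows that no ratio above $19/20$ is possible in polynomial time unless $\mathrm P=\mathrm{NP}$ (Proposition~\ref{prop:hard}).

The work closest to Theorem~\ref{thm:poly} is on online rounding of fractional matchings, where $1-1/e$ has been beaten by Naor, Srinivasan, and Wajc~\cite{NSW25}, Braverman, Derakhshan, Pollner, Saberi, and Wajc~\cite{BDPSW25}, and Harris, Li, Raju, and Valieva~\cite{HLRV26}. From~\cite{BDPSW25} we take the scheme of correlated proposals with exact marginals, and its analysis through a quantity $\E[\min(1,X)]$. There, each machine is used only once, and the proof rests on negative correlation between the availabilities of the machines. This property fails when machines are reused. We replace it by an inequality that survives reuse: the correlations created by the algorithm at most double the variance (Lemma~\ref{lem:var}).

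Section~\ref{sec:setting} fixes the notation. Sections~\ref{sec:epas}, \ref{sec:elig}, and~\ref{sec:poly} prove Theorems~\ref{thm:epas}, \ref{thm:classes}, and~\ref{thm:poly}, respectively. Section~\ref{sec:concl} lists open questions.

\section{Problem Setting}\label{sec:setting}

We use one model for all results. There are $n\ge2$ jobs and $m$ machines. Job $j$ has a deadline $d_j$, and the jobs are numbered so that
\[
d_1\ge d_2\ge\dots\ge d_n .
\]
An \emph{option} is a pair $u=(i,j)$ such that job $j$ may be processed on machine $i$. It has a weight $w_u\ge0$ and a nonempty interval $I_u=(s_u,d_u]$ with $d_u=d_j$, whose length is denoted by $|I_u|$. Thus the options of a job share their deadline, and the options on a machine belong to different jobs.

A \emph{schedule} is a set $S$ of options, at most one per job, in which options on the same machine have disjoint intervals. Its weight is $w(S)=\sum_{u\in S}w_u$, and $\OPT$ is the maximum weight of a schedule.

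\Unrel\ as defined in~\cite{HIMS22} is the case where all pairs are options and all options of job $j$ have the same weight $w_j$. \Elig\ is the case where all options of job $j$ have the same weight $w_j$ and the same interval $I_j$. In the latter problem, a \emph{class} is a set of machines on which the same jobs are eligible. Running times count arithmetic operations on numbers of polynomial length.

We use the dynamic program of~\cite{AS87,SV05} in the following form. A set of options has \emph{overlap} at most $\omega$ if, on each machine, every point in time lies in at most $\omega$ of its intervals.

\begin{observation}\label{obs:dp}
If the options have overlap at most $\omega\ge1$, then in time $(\omega+1)^{O(m)}\,n\log n$ one can construct a layered directed acyclic graph whose source--sink paths correspond to the schedules. The $j$th arc of a path either rejects job $j$ or names its option. In particular, an optimal schedule can be found within this time.
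\end{observation}

\begin{proof}
A node of layer $j\le n$ specifies, for each machine, either nothing or an option on that machine that belongs to a job $j'<j$ and contains $d_j$. Layer $n+1$ consists of the sink. An arc leaving layer $j$ rejects job $j$ or places it on a machine whose entry is empty, and then erases the entries that do not contain $d_{j+1}$. This is correct because, for $j'<j$, an option $(i,j')$ intersects $(i,j)$ if and only if it contains $d_j$, and if it misses $d_j$ then it misses all later deadlines in the numbering. Each layer has at most $(\omega+1)^m$ nodes, which can be listed in a sweep over the sorted endpoints.
\end{proof}

\section{An Approximation Scheme for Interval Scheduling on Unrelated Machines}\label{sec:epas}

This section contains the proof of Theorem~\ref{thm:epas}. We first rescale weights and time. We then select a set of candidate options with small overlap, and show that it contains a nearly optimal schedule. Throughout, $K\ge 16$ is a power of two of order $1/\eps$.

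\begin{construction}\label{con:norm}
Let $N$ be the number of options, and assume that some option has positive weight. Let $W$ be the smallest power of two with $W\ge2NK$. Scale the weights so that the largest is $W$. Round each weight down to an integer, and then set all but its leading $\log_2K+1$ binary digits to zero. Discard the options of weight zero.

Let $t_0<\dots<t_h$ be the endpoints of the remaining intervals. Put $\Phi(t_0)=0$ and
\[
\Phi(t_r)=\max\Big(\{\Phi(t_{r-1})+1\}\cup\{\Phi(s_u)+w_u : d_u=t_r\}\Big)\qquad(1\le r\le h),
\]
where $u$ ranges over the options on \emph{all} machines. Replace each endpoint $t$ by $\Phi(t)$, and let $T=\Phi(t_h)$.
\end{construction}

\begin{lemma}\label{lem:norm}
A $(1-\delta)$-approximation for the instance from Construction~\ref{con:norm} is a $(1-\delta)(1-2/K)$-approximation for the original instance. The new instance has $O(K\log(nmK))$ distinct weights and integer endpoints in $[0,T]$. It satisfies
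\[
w_u\le|I_u|\ \text{ for every option }u,\qquad T\le2\,\OPT,\qquad \log T=O(\log(nmK)).
\]
\end{lemma}

\begin{proof}
After scaling, the optimum is at least $W$. Rounding to integers costs a schedule at most $N\le W/(2K)$, and truncating the digits costs at most a $1/K$ fraction of its weight. No weight increases. The map $\Phi$ is strictly increasing, so it does not change which sets are schedules. This proves the first claim. The number of distinct weights is at most $K(\log_2W+1)$, and $w_u\le|I_u|$ holds by the definition of $\Phi$.

Unrolling the recurrence writes $T$ as a number of unit steps, at most $h$, plus the weight of a set of options with pairwise disjoint intervals. These options have different deadlines, so they belong to different jobs and form a schedule. The weight $W$ is unaffected by the rounding, so $h<2N\le W\le\OPT$. Hence $T\le2\,\OPT\le2nW$.
\end{proof}

For use in Section~\ref{sec:elig}, we let each option carry one of $\Lambda$ \emph{labels}, where options with the same label have the same weight. For Theorem~\ref{thm:epas}, the label is simply the weight.

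\begin{construction}\label{con:cand}
We are given labeled options on $m$ machines, with integer endpoints in $[0,T]$ and $w_u\le|I_u|$. Let $R$ be the smallest power of two with $R\ge mK$.

The \emph{grain} $g_u$ of an option $u$ is the power of two, possibly with negative exponent, that satisfies $Rg_u\le|I_u|<2Rg_u$. We round the interval outwards to multiples of its grain:
\[
a_u=g_u\lfloor s_u/g_u\rfloor,\qquad b_u=g_u\lceil d_u/g_u\rceil .
\]
The \emph{type} of $u$ consists of its machine, its label, and the triple $(g_u,a_u,b_u)$. A type $\theta'$ with triple $(g',a',b')$ \emph{precedes} a type $\theta$ with triple $(g,a,b)$ if they have the same machine, $g'\ge g/R$, and $(b'-g',b']$ intersects $(a,a+g]$.

For a type $\theta$ and a time $\tau$, consider the options $u$ of type $\theta$ with $s_u\ge\tau$. Let $\Best(\theta,\tau)$ consist of the $m$ such options with the smallest deadlines, with ties broken in a fixed way, or of all of them if there are fewer than $m$. For a type $\theta$ with triple $(g,a,b)$, define
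\[
C_1(\theta)=\Best(\theta,a),\qquad
C_{r+1}(\theta)=C_r(\theta)\ \cup\bigcup_{\theta'\text{ precedes }\theta}\ \ \bigcup_{v\in C_r(\theta')}\Best(\theta,d_v).
\]
The set of \emph{candidates} is $C=\bigcup_\theta C_K(\theta)$.
\end{construction}

We first bound the overlap of the candidates.

\begin{lemma}\label{lem:overlap}
The set $C$ has overlap at most $\omega=(\Lambda mK\log T)^{O(K)}$ and can be computed in time $\omega^{O(1)}\,n\log n$.
\end{lemma}

\begin{proof}
There are at most $L=\lfloor\log_2T\rfloor+1$ grains. Every type satisfies $b-a\le(2R+1)g$. Put $D=\Lambda L(2R+1)^2$.

Fix a machine and a time $t$. For a given label and grain, the condition $t\in(a,b]$ leaves at most $2R+1$ values for each of $a$ and $b$. Hence at most $D$ types on this machine contain an option that covers $t$.

Next, fix a type $\theta$ with triple $(g,a,b)$ and a grain $g'\ge g/R$. Since grains are powers of two, at most $R$ cells $(b'-g',b']$ intersect $(a,a+g]$. Each leaves at most $2R+1$ values for $a'$. Hence at most $D$ types precede $\theta$. By induction, $|C_r(\theta)|\le(1+mD)^r$, and so the overlap is at most $\omega=D(1+mD)^K$.

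To compute $C$, group the options by type and sort each group by deadline. In each of the $K$ rounds, each group is scanned at most $\omega$ times.
\end{proof}

The next lemma is the main step. It turns an arbitrary schedule into a schedule of candidates.

\begin{lemma}\label{lem:exchange}
For every schedule $S$ there is a schedule $S'\subseteq C$ that uses each label at most as often as $S$ does and satisfies
\[
w(S')\ge(1-1/K)\,w(S)-4T/K .
\]
\end{lemma}

\begin{proof}
The intervals of $S$ have total length at most $mT$, so
\[
G:=\sum_{u\in S}g_u\le mT/R\le T/K .
\]
We modify $S$ in four steps.

\smallskip\noindent\emph{Step 1: deleting short options in front of long ones.}
For every $u\in S$, mark all $v\in S$ on the same machine with $|I_v|<g_u$ and $d_v\in(a_u,s_u]$. The options marked for $u$ are disjoint and lie in $(a_u-g_u,a_u+g_u)$, so they weigh at most $2g_u$. Let $S_1$ be the set of unmarked options. Then $w(S_1)\ge w(S)-2G$.

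For $u,v\in S_1$ on the same machine, say that $u$ is \emph{linked} to $v$ if $d_v\in(a_u,s_u]$. In this case $|I_v|\ge g_u$, because $v$ is unmarked. This has two consequences.
\begin{itemize}
\item We have $s_v\le s_u-g_u<a_u$, so $I_v$ contains $a_u$. Thus $u$ is linked to at most one option, and that option is the immediate predecessor of $u$ in $S_1$ on its machine.
\item We have $2Rg_v>g_u$, and hence $g_v\ge g_u/R$. Moreover, $d_v$ lies in both $(b_v-g_v,b_v]$ and $(a_u,a_u+g_u]$. Thus the type of $v$ precedes the type of $u$.
\end{itemize}

\noindent\emph{Step 2: cutting chains.}
On each machine, number the options of $S_1$ from left to right and delete the lightest residue class modulo $K$. The result $S_2$ satisfies $w(S_2)\ge(1-1/K)w(S_1)$. The \emph{depth} of $u\in S_2$ is one plus the depth of $v$ if $u$ is linked to some $v\in S_2$, and it is $1$ otherwise. Links join consecutive options of $S_1$, so all depths are less than $K$.

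\smallskip\noindent\emph{Step 3: replacing options by candidates.}
We maintain a \emph{current} set of options, initially $S_2$. We process the options $u\in S_2$ by nondecreasing deadline. If $u$ has type $\theta$ and depth $r$, we replace it by an option $u'\in C_r(\theta)$ with $d_{u'}\le d_u$. The current set may contain several options of one job, but we keep two invariants.
\begin{enumerate}
\item[(a)] Current options on the same machine are disjoint, and replacements preserve their order.
\item[(b)] The grains of any two current options of the same job differ by a factor of at least $2R$.
\end{enumerate}

Let $(g,a,b)$ be the triple of $u$. If $r=1$, put $\tau=a$. Otherwise $u$ is linked to an option $v\in S_2$ that has already been replaced by some $v'$, and we put $\tau=d_{v'}$. In both cases $\Best(\theta,\tau)\subseteq C_r(\theta)$ and $\tau\le s_u$. On the machine of $u$, all current options before $u$ end by time $\tau$. All current options after $u$ are unprocessed and start at time $d_u$ or later.

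If $u\in\Best(\theta,\tau)$, we let $u'=u$. Otherwise, $\Best(\theta,\tau)$ consists of $m$ options of $m$ different jobs. Their intervals lie in $(\tau,d_u]$, so any of them preserves~(a). Their deadlines lie in $(b-g,b]$.

Call a current option a \emph{rival} if it has grain at least $g/R$ and its deadline lies in $(b-g,b]$. A rival has length at least $g$, so it starts at time $b-g$ or earlier. By~(a), each machine has at most one rival, and on the machine of $u$ this is $u$ itself. So there are at most $m-1$ rivals other than $u$, and we can choose $u'\in\Best(\theta,\tau)$ whose job is not the job of any of them. After the replacement, any other current option of the job of $u'$ has its deadline in $(b-g,b]$ and is not a rival. Its grain is therefore at most $g/(2R)$, and~(b) is preserved.

Replacements preserve types, and with them labels, weights, and grains.

\smallskip\noindent\emph{Step 4: deleting duplicates.}
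For each job, keep only its current option of largest grain. By~(a), the result $S'$ is a schedule, and $S'\subseteq C$. Suppose that the kept option of a job has grain $g$. By~(b), the deleted options of this job have grains at most $g/(2R)$, $g/(2R)^2$, and so on. Their total length, and hence their total weight, is at most $g\sum_{k\ge0}(2R)^{-k}\le2g$. So this step loses at most $2G$.

Altogether, $w(S')\ge(1-1/K)(w(S)-2G)-2G\ge(1-1/K)w(S)-4T/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:epas}]
Let $K$ be the smallest power of two with $K\ge11/\eps$. Apply Construction~\ref{con:norm}, and then Construction~\ref{con:cand} with the weights as labels. Compute an optimal schedule within $C$ by Observation~\ref{obs:dp}. Since $T\le2\,\OPT$, Lemma~\ref{lem:exchange} shows that it is a $(1-9/K)$-approximation for the rescaled instance. By Lemma~\ref{lem:norm}, it is a $(1-11/K)$-approximation for the original one.

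By Lemmas~\ref{lem:norm} and~\ref{lem:overlap}, the overlap of $C$ is $((m/\eps)\log n)^{O(1/\eps)}$. This gives the first running time. The second follows from the inequality $(\ln n)^k\le(k/\gamma)^kn^\gamma$ with $k=O(m/\eps)$.
\end{proof}

\section{Approximation Schemes for Interval Scheduling on Eligible Machines}\label{sec:elig}

We now prove Theorem~\ref{thm:classes}. The plan is to separate the classes into small and large ones, and to combine the graph of Observation~\ref{obs:dp} for the small classes with fractional assignments to the large classes in one linear program. We assume that Construction~\ref{con:norm} has been applied to the whole instance. All options of a job then still have the same weight and the same interval.

\begin{construction}\label{con:classes}
Let $m_1\le\dots\le m_\kappa$ be the sizes of the classes, and put $Q=4K^3$. Let $r\ge0$ be the smallest index such that $r=\kappa$ or $m_{r+1}\ge Q(1+m_1+\dots+m_r)$. Call the classes $1,\dots,r$ \emph{small} and the others \emph{large}, and put $m'=m_1+\dots+m_r$. By the choice of $r$,
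\begin{equation}\label{eq:gap}
1+m'\le(Q+1)^\kappa\qquad\text{and}\qquad m_c\ge Q(1+m')\ \text{ for every large class }c .
\end{equation}

Label each job, and each of its options, by its weight together with the set of classes on which it is eligible. Apply Construction~\ref{con:cand} to the $m'$ machines of the small classes, and build the graph of Observation~\ref{obs:dp} for the candidates. If $m'=0$, use a single path that rejects all jobs.

The variables of the linear program are a unit source--sink flow in this graph, and a number $y_{cj}\ge0$ for each large class $c$ and each job $j$ eligible on it. We set $y_{cj}=0$ for all other pairs. Let $z_j$ be the flow on the arcs that schedule job $j$. We maximize $\sum_jw_j(z_j+\sum_cy_{cj})$ subject to
\[
z_j+\sum_cy_{cj}\le1\ \text{ for all jobs }j,\qquad
\sum_{j:\,t\in I_j}y_{cj}\le m_c+m'\ \text{ for all large }c\text{ and all deadlines }t .
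\]
\end{construction}

\begin{lemma}\label{lem:lpvalue}
The linear program has value at least $(1-9/K)\OPT$.
\end{lemma}

\begin{proof}
Split an optimal schedule into its part $S$ on the small classes and its part $Z$ on the large classes. Let $S'$ be obtained from $S$ by Lemma~\ref{lem:exchange}. Some jobs of $S'$ may also occur in $Z$. Since $S'$ uses each label at most as often as $S$, we can match these jobs injectively to jobs with the same labels that occur in $S$ but not in $S'$. In $Z$, replace each such job by its partner, keeping the class. The partner has the same weight and is eligible on that class.

The partners come from $S$, so at most $m'$ of them contain any point in time. Hence the path of $S'$ and the modified assignment $Z$ form a feasible solution. Its value is $w(S')+w(Z)\ge(1-1/K)\OPT-4T/K\ge(1-9/K)\OPT$.
\end{proof}

\begin{lemma}\label{lem:lpround}
A solution of value $V$ can be rounded to a schedule of expected weight at least $(1-1/K)^2V$, in time polynomial in the size of the linear program.
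\end{lemma}

\begin{proof}
Sample a path from a decomposition of the flow, and use it on the small classes. It schedules job $j$ with probability $z_j$. Each job $j$ that the path rejects independently \emph{picks} at most one large class, namely class $c$ with probability $(1-1/K)\,y_{cj}/(1-z_j)$. Overall, $j$ picks $c$ with probability $(1-1/K)y_{cj}$.

A job $j$ that picks $c$ is kept if fewer than $m_c$ other jobs that pick $c$ contain $d_j$. Among the kept jobs of class $c$ that contain a given point, consider one with the smallest deadline. All of them contain this deadline, so there are at most $m_c$ of them. The kept jobs can therefore be distributed to the $m_c$ machines by greedy interval coloring.

Fix the path, a large class $c$, and a deadline $t$. For $z_j<1$ we have
\[
\frac{y_{cj}}{1-z_j}=y_{cj}+z_j\cdot\frac{y_{cj}}{1-z_j}\le y_{cj}+z_j .
\]
Moreover, $\sum_{j:\,t\in I_j}z_j\le m'$, because every path is a schedule on $m'$ machines. By~\eqref{eq:gap}, the expected number of jobs that contain $t$ and pick $c$ is thus at most
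\[
(1-1/K)(m_c+2m')\le\big(1-1/(2K)\big)m_c .
\]
The picks are independent, so the variance of this number is at most $m_c$. The same bounds hold if one job is left out. By Chebyshev's inequality, a job that picks $c$ fails to be kept with probability at most $4K^2/m_c\le1/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $K\ge16$ be the smallest power of two with $K\ge13/\eps$. By Lemmas~\ref{lem:norm}, \ref{lem:lpvalue}, and~\ref{lem:lpround}, the expected weight is at least a $(1-13/K)$ fraction of the original optimum. There are $O(2^\kappa K\log(nmK))$ labels. By Lemma~\ref{lem:overlap}, the graph can be built in time $n\cdot(2^\kappa m'K\log(nmK))^{O(m'K)}$. By~\eqref{eq:gap} and the inequality $(\ln x)^k\le k^kx$, this is at most $f'(\kappa,\eps)\,n^2m$ for a computable function $f'$. The linear program is solved in time polynomial in its size.
\end{proof}

When almost all jobs can be accepted, a guarantee on the rejected weight is more informative. On eligible machines, such a guarantee follows from the local ratio technique~\cite{BBFNS01}.

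\begin{proposition}\label{prop:rej}
For \Elig\ and $0<\eps\le1/2$, one can compute in time $(m/\eps)^{O(m)}n^{O(1)}$ a schedule whose rejected weight is at most $1+\eps$ times the minimum.
\end{proposition}

\begin{proof}
We work with the original weights. Give each job a residual weight, initially $w_j$. As long as some point lies in more than $m+m/\eps$ jobs of positive residual weight, subtract the smallest of their residual weights from all of them. This stops after at most $n$ rounds. Let $Y$ be the sum of the subtracted amounts, counting each round once.

Every schedule accepts at most $m$ of the jobs involved in a round, and so rejects at least $m/\eps$ of them. Hence the minimum rejected weight $U$ is at least $(m/\eps)Y$. For the same reason, the jobs of final residual weight zero contribute at most $mY\le\eps U$ to any schedule. We reject all of these jobs. The rest has overlap at most $m+m/\eps$ and is solved exactly by Observation~\ref{obs:dp}.
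\end{proof}

\section{Polynomial-Time Approximability of Interval Scheduling on Unrelated Machines}\label{sec:poly}

In this section we prove Theorem~\ref{thm:poly}. We round the following relaxation, whose value is at least $\OPT$:
\begin{equation}\label{eq:lp}
\max\sum_uw_ux_u\quad\text{s.t.}\quad
\sum_{u\text{ option of }j}x_u\le1\ \ \forall j,\qquad
\sum_{u\text{ on }i:\ d_j\in I_u}x_u\le1\ \ \forall i,j,\qquad x\ge0 .
\end{equation}
Fix an optimal solution $x$, and delete the options with $x_u=0$. We use two roundings. The first is the known independent rounding, which exceeds $1-1/e$ for jobs whose values $x_u$ are large. The second couples the machines and exceeds $1-1/e$ for jobs whose values are small.

\begin{construction}\label{con:round}
For an option $u=(i,j)$, let $B(u)$ be the set of options $(i,j')$ with $j'<j$ that contain $d_j$. For a parameter $\rho\in(0,1]$, put
\[
f_u=1-\rho\sum_{v\in B(u)}x_v,\qquad q_u=\frac{\rho x_u}{f_u}.
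\]
By~\eqref{eq:lp} we have $f_u\ge1-\rho+\rho x_u$, so $0<q_u\le1$.

We process the jobs in the order $1,\dots,n$ and \emph{reserve} some of their options. A reserved option blocks its machine even if its job is not scheduled there. An option $u$ is \emph{free} if no option of $B(u)$ is reserved. Let $p_u=q_u$ if $u$ is free, and $p_u=0$ otherwise. Let $u_1,\dots,u_k$ be the options of the current job, sorted by nonincreasing weight.
\begin{itemize}
\item \emph{Independent rounding, $\rho=1$.} Reserve each $u_\ell$ independently with probability $p_{u_\ell}$. Schedule the first reserved option, if there is one.
\item \emph{Coupled rounding, $\rho=3/4$.} Let $X_\ell=p_{u_1}+\dots+p_{u_\ell}$, with $X_0=0$, and let
\[
\pi_{u_\ell}=\min(1,X_\ell)-\min(1,X_{\ell-1}).
\]
Select at most one option, namely $u$ with probability $\pi_u$, and reserve and schedule it. In addition, toss an independent coin for each option $u$, and reserve $u$ if the coin succeeds. Its success probability is $\beta_u=(p_u-\pi_u)/(1-\pi_u)$, or $\beta_u=0$ if $\pi_u=1$.
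\end{itemize}
\end{construction}

Note that $\pi_u\le p_u\le1$ and that the $\pi_u$ of a job sum to at most one. Let $R_u$ be the indicator that $u$ is reserved.

\begin{observation}\label{obs:marg}
Both roundings return a schedule. Conditioned on the outcomes for all earlier jobs, the variables $R_u$ of the current job have means $p_u$ and pairwise nonpositive covariances. Unconditionally, $u$ is free with probability $f_u$, and $\E[p_u]=\E[R_u]=\rho x_u$.
\end{observation}

\begin{proof}
Only free options are reserved, so reserved options on the same machine are disjoint. This gives the first claim. The second is clear for the independent rounding. In the coupled rounding, $u$ stays unreserved with probability $(1-\pi_u)(1-\beta_u)=1-p_u$. Two distinct options $u,v$ both stay unreserved with probability $(1-\pi_u-\pi_v)(1-\beta_u)(1-\beta_v)\le(1-p_u)(1-p_v)$.

The last claim follows by induction over the jobs. The options of $B(u)$ share a point, so at most one of them is reserved. Thus $u$ is free with probability $1-\sum_{v\in B(u)}\rho x_v=f_u$, and $\E[R_u]=\E[p_u]=q_uf_u=\rho x_u$.
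\end{proof}

For the next three lemmas, fix a job $j$ and a prefix $U=\{u_1,\dots,u_\ell\}$ of its sorted options. Put
\[
\mu=\sum_{u\in U}x_u\le1,\qquad\nu=\sum_{u\in U}x_u^2,\qquad X=\sum_{u\in U}p_u .
\]

\begin{lemma}\label{lem:ind}
The independent rounding schedules an option of $U$ with probability at least $(1-1/e)\mu+\nu/(2e)$.
\end{lemma}

\begin{proof}
The reservations on different machines are independent, so the probability equals $1-\prod_{u\in U}(1-x_u)$. For $0<\xi<1$ we have
\[
\frac{\ln(1-\xi)}{\xi}=-1-\sum_{k\ge1}\frac{\xi^k}{k+1}\le-1-\sum_{k\ge1}\frac{\xi^k}{k2^k}=-1+\ln(1-\xi/2).
\]
So $(1-\xi)^{1/\xi}\le(1-\xi/2)/e$, and this also holds for $\xi=1$. The inequality of arithmetic and geometric means, with weights $x_u$ and $1-\mu$, gives
\[
\prod_{u\in U}(1-x_u)\le1-\mu+\sum_{u\in U}x_u(1-x_u)^{1/x_u}\le1-\mu+\frac{\mu}{e}-\frac{\nu}{2e}.\qedhere
\]
\end{proof}

In the coupled rounding, the variables $p_u$ with $u\in U$ can be positively correlated. For example, suppose that on one machine job~1 blocks job~3, and that on another machine job~1 blocks job~2, which in turn blocks job~3. Reserving job~1 on the first machine makes it less likely to be reserved on the second. Job~3 is then more likely to be blocked on both. The next lemma bounds the total effect of all such chains, whatever their length.

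\begin{lemma}\label{lem:var}
In the coupled rounding, $\Var(X)\le2\sum_{u\in U}\Var(p_u)$.
\end{lemma}

\begin{proof}
Let $Y_i$ be random variables with pairwise nonpositive covariances, and let $\sigma_i$ be real numbers of arbitrary signs. Then
\[
\Var\Big(\sum_i\sigma_iY_i\Big)+\Var\Big(\sum_i|\sigma_i|Y_i\Big)
=2\sum_i\sigma_i^2\Var(Y_i)+\sum_{i\ne i'}\big(\sigma_i\sigma_{i'}+|\sigma_i\sigma_{i'}|\big)\Cov(Y_i,Y_{i'}).
\]
The last sum is nonpositive. Therefore
\begin{equation}\label{eq:double}
\Var\Big(\sum_i\sigma_iY_i\Big)\le2\sum_i\Var(\sigma_iY_i).
\end{equation}

Let $\mathcal H_t$ denote all random outcomes for the jobs $1,\dots,t$. For $u=(i,j)\in U$, consider the martingale $M_u(t)=\E[p_u\mid\mathcal H_t]$ for $0\le t\le j-1$. It starts at $\E[p_u]$ and ends at $p_u$. If $(i,t)$ is not an option, put $R_{(i,t)}=p_{(i,t)}=0$.

We claim that $M_u(t)$ is a function of the reservations on machine $i$ alone, that is, of $R_{(i,1)},\dots,R_{(i,t)}$. This holds for $t=j-1$ by the definition of $p_u$. Suppose that it holds for some $t\ge1$, and write $M_u(t)=\alpha+\sigma R_{(i,t)}$, where $\alpha$ and $\sigma$ are functions of $R_{(i,1)},\dots,R_{(i,t-1)}$. By Observation~\ref{obs:marg}, we have $M_u(t-1)=\alpha+\sigma p_{(i,t)}$. Since $p_{(i,t)}$ is also a function of $R_{(i,1)},\dots,R_{(i,t-1)}$, the claim follows by backward induction.

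The same calculation shows that the increments have the form
\[
\Delta_u(t):=M_u(t)-M_u(t-1)=\sigma_u(t)\,\big(R_{(i,t)}-p_{(i,t)}\big),
\]
where $\sigma_u(t)$ is determined by $\mathcal H_{t-1}$. The options in $U$ are on different machines. So Observation~\ref{obs:marg} and~\eqref{eq:double}, applied conditionally on $\mathcal H_{t-1}$, give
\[
\E\Big[\Big(\sum_{u\in U}\Delta_u(t)\Big)^2\Big]\le2\sum_{u\in U}\E\big[\Delta_u(t)^2\big].
\]
Sum this over $t=1,\dots,j-1$. Martingale increments are orthogonal, so the left side sums to $\Var(X)$ and the right side to $2\sum_{u\in U}\Var(p_u)$.
\end{proof}

\begin{lemma}\label{lem:coupled}
The coupled rounding schedules an option of $U$ with probability at least $\frac{23}{32}\mu-\frac{27}{16}\nu$.
\end{lemma}

\begin{proof}
By construction, the probability equals $\E[\min(1,X)]$. We have $\E[X]=3\mu/4$. Since $f_u\ge1/4$,
\[
\Var(p_u)=q_u^2f_u(1-f_u)=\frac9{16}x_u^2\cdot\frac{1-f_u}{f_u}\le\frac{27}{16}x_u^2 .
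\]
So Lemma~\ref{lem:var} gives $\Var(X)\le27\nu/8$.

Let $b=\min(1/2,\,3\mu/4)$. If $X\ge1$, then
\[
\tfrac12(X-b)^2\ge\tfrac12(X-\tfrac12)^2=X-1+\tfrac12(X-\tfrac32)^2\ge X-1 .
\]
Hence $\min(1,X)\ge X-(X-b)^2/2$ in all cases. As $\mu\le1$, we have $0\le\E[X]-b\le\mu/4$, and thus $(\E[X]-b)^2\le\mu/16$. It follows that
\[
\E[\min(1,X)]\ge\frac{3\mu}4-\frac12\Big(\frac{27\nu}8+\frac\mu{16}\Big)=\frac{23}{32}\mu-\frac{27}{16}\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Solve~\eqref{eq:lp}. Run the independent rounding with probability $0.905$ and the coupled rounding with probability $0.095$. By Lemmas~\ref{lem:ind} and~\ref{lem:coupled}, an option of the prefix $U$ is scheduled with probability at least
\[
\Big(0.905\Big(1-\frac1e\Big)+0.095\cdot\frac{23}{32}\Big)\mu+\Big(\frac{0.905}{2e}-0.095\cdot\frac{27}{16}\Big)\nu .
\]
The coefficient of $\mu$ exceeds $0.5720+0.0682>0.64$. The coefficient of $\nu$ exceeds $0.166-0.161>0$. So the probability is at least $0.64\mu$, for every prefix of every job.

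Let $u_1,\dots,u_k$ be the sorted options of a job, and put $w_{u_{k+1}}=0$. The expected weight obtained from this job is
\[
\sum_{\ell=1}^k(w_{u_\ell}-w_{u_{\ell+1}})\Pr[\text{one of }u_1,\dots,u_\ell\text{ is scheduled}]\ \ge\ 0.64\sum_{\ell=1}^kw_{u_\ell}x_{u_\ell}.
\]
Summing over the jobs gives at least $0.64$ times the value of~\eqref{eq:lp}.
\end{proof}

Finally, we show that some constant loss is unavoidable when there is no parameter.

\begin{proposition}\label{prop:hard}
For every $\eps>0$, it is NP-hard to approximate \Elig\ within $19/20+\eps$.
\end{proposition}

\begin{proof}
H{\aa}stad~\cite{Has01} showed that the following is NP-hard for every $\delta>0$: given a CNF formula with $M$ clauses of exactly three literals each, distinguish the case that it is satisfiable from the case that every assignment satisfies at most $(7/8+\delta)M$ clauses.

Create one machine for each literal. For each variable, create a job with interval $(0,M]$ that is eligible on the machines of its two literals. Its weight is the number of occurrences of the variable, so these jobs weigh $3M$ in total. For the $k$th clause, create a job of weight $2$ with interval $(k-1,k]$ that is eligible on the machines of its literals.

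Given a satisfying assignment, place each variable job on its false literal and each clause job on a true literal. This gives weight $5M$.

Conversely, consider a schedule that accepts $A$ clause jobs and rejects variable jobs of total weight $B$. If a variable job is accepted, make the literal of its machine false. Set all other variables uniformly at random. At most $B$ accepted clause jobs are on machines of randomly set variables, and each of their clauses is satisfied with probability at least $1/2$. The clauses of all other accepted clause jobs are satisfied. So some assignment satisfies at least $A-B/2$ clauses. In the second case, the weight of the schedule is therefore $3M+2(A-B/2)\le(19/4+2\delta)M$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The W[1]-hardness of \Unrel\ concerns only solutions that are extremely close to optimal: for every fixed accuracy and every fixed number of machines, almost linear time suffices. On eligible machines, polynomial time suffices even if only the number of classes is fixed. Without any parameter, the ratio $1-1/e$ of independent rounding can be beaten, but there is no approximation scheme unless $\mathrm P=\mathrm{NP}$.

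We have not determined the best polynomial-time ratio. Our bounds place it between $0.64$ and $19/20$.

\begin{openquestion}
What is the best ratio achievable in polynomial time for \Unrel?
\end{openquestion}

The proof of Theorem~\ref{thm:classes} uses that a job has the same interval on all machines. This is what bounds the effect of the small classes on the load of the large ones.

\begin{openquestion}
Does \Unrel\ admit an approximation scheme parameterized by the number of distinct machine types?
\end{openquestion}

Lastly, the coupled rounding needs one order of the jobs that agrees with time on all machines. No such order need exist if deadlines also depend on the machine, as in~\cite{BDMW13}. Our proof of Theorem~\ref{thm:poly} does not cover that model.

\begin{thebibliography}{99}

\bibitem{AS87} E.~M. Arkin and E.~B. Silverberg. Scheduling jobs with fixed start and end times. \emph{Discrete Applied Mathematics} 18(1), 1987.

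\bibitem{AGTW26} A.~Armbruster, F.~Grandoni, A.~Tinguely, and A.~Wiese. Improved approximation algorithms for non-preemptive throughput maximization. arXiv:2603.29451, 2026.

\bibitem{BBFNS01} A.~Bar-Noy, R.~Bar-Yehuda, A.~Freund, J.~Naor, and B.~Schieber. A unified approach to approximating resource allocation and scheduling. \emph{Journal of the ACM} 48(5), 2001.

\bibitem{BCFN07} R.~Bhatia, J.~Chuzhoy, A.~Freund, and J.~Naor. Algorithmic aspects of bandwidth trading. \emph{ACM Transactions on Algorithms} 3(1), 2007.

\bibitem{BDMW13} K.~B\"ohmov\'a, Y.~Disser, M.~Mihal\'ak, and P.~Widmayer. Interval selection with machine-dependent intervals. In \emph{Proc.\ WADS}, 2013.

\bibitem{BDPSW25} M.~Braverman, M.~Derakhshan, T.~Pollner, A.~Saberi, and D.~Wajc. New philosopher inequalities for online Bayesian matching, via pivotal sampling. In \emph{Proc.\ SODA}, 2025. arXiv:2407.15285.

\bibitem{COR06} J.~Chuzhoy, R.~Ostrovsky, and Y.~Rabani. Approximation algorithms for the job interval selection problem and related scheduling problems. \emph{Mathematics of Operations Research} 31(4), 2006.

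\bibitem{FGMS11} L.~Fleischer, M.~X. Goemans, V.~S. Mirrokni, and M.~Sviridenko. Tight approximation algorithms for maximum separable assignment problems. \emph{Mathematics of Operations Research} 36(3), 2011.

\bibitem{HLRV26} D.~G. Harris, G.~Z. Li, N.~Raju, and R.~Valieva. The Dirichlet mechanism for rounding with strong negative correlation, with applications. arXiv:2605.25078, 2026.

\bibitem{Has01} J.~H{\aa}stad. Some optimal inapproximability results. \emph{Journal of the ACM} 48(4), 2001.

\bibitem{HIMS22} D.~Hermelin, Y.~Itzhaki, H.~Molter, and D.~Shabtay. Hardness of interval scheduling on unrelated machines. In \emph{Proc.\ IPEC}, LIPIcs 249, 18:1--18:16, 2022. arXiv:2206.12825.

\bibitem{HIMS24} D.~Hermelin, Y.~Itzhaki, H.~Molter, and D.~Shabtay. On the parameterized complexity of interval scheduling with eligible machine sets. \emph{Journal of Computer and System Sciences} 144, article 103533, 2024.

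\bibitem{HM85} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{Journal of the ACM} 32(1), 1985.

\bibitem{ILM20} S.~Im, S.~Li, and B.~Moseley. Breaking $1-1/e$ barrier for nonpreemptive throughput maximization. \emph{SIAM Journal on Discrete Mathematics} 34(3), 2020.

\bibitem{KK91} A.~W.~J. Kolen and L.~G. Kroon. On the computational complexity of (maximum) class scheduling. \emph{European Journal of Operational Research} 54, 23--38, 1991.

\bibitem{KLPS07} A.~W.~J. Kolen, J.~K. Lenstra, C.~H. Papadimitriou, and F.~C.~R. Spieksma. Interval scheduling: A survey. \emph{Naval Research Logistics} 54(5), 2007.

\bibitem{KSV95} L.~G. Kroon, M.~Salomon, and L.~N. Van Wassenhove. Exact and approximation algorithms for the operational fixed interval scheduling problem. \emph{European Journal of Operational Research} 82, 190--205, 1995.

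\bibitem{MvB18} M.~Mnich and R.~van Bevern. Parameterized complexity of machine scheduling: 15 open problems. \emph{Computers \& Operations Research} 100, 2018.

\bibitem{Mon85} B.~Monien. How to find long paths efficiently. \emph{Annals of Discrete Mathematics} 25, 1985.

\bibitem{NSW25} J.~Naor, A.~Srinivasan, and D.~Wajc. Online dependent rounding schemes for bipartite matchings, with applications. In \emph{Proc.\ SODA}, 2025.

\bibitem{SV05} S.~C. Sung and M.~Vlach. Maximizing weighted number of just-in-time jobs on unrelated parallel machines. \emph{Journal of Scheduling} 8(5), 2005.

\end{thebibliography}

\end{document}
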